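\documentclass[11pt,a4paper]{article}
\title{\bf Absolute continuity under stochastic flows with measurable drift:
a short proof by relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathbb{D}}
\def\bE{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\d{\textup{d}}
\def\Id{\textup{Id}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
D. Luo proved that the flow of a non-degenerate It\^o SDE with measurable
drift maps the Gaussian measure to a measure with an $L\log L$ density,
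provided that certain derivatives of the coefficients are exponentially
integrable. We give a short proof, based on a single Gronwall estimate for the
relative entropy of the joint law of the solution and the driving Brownian path.
Non-degeneracy is needed only for the well-posedness of the equation, and the
condition on the divergence of the diffusion coefficient can be dropped.
\end{abstract}

\section{Introduction}

Given Borel functions $\sigma:\R_+\times\R^d\to\R^{d\times m}$ and
$b:\R_+\times\R^d\to\R^d$, and an $m$-dimensional Brownian motion $w$, we study
the It\^o equation
\begin{equation}\label{SDE}
 \d X_{s,t}=\sigma_t(X_{s,t})\,\d w_t+b_t(X_{s,t})\,\d t,
 \quad t\ge s,\quad X_{s,s}=x.
\end{equation}
Let $\gamma_d$ be the standard Gaussian measure on $\R^d$. The question is
whether, for almost every fixed path $w$, the image $(X_{s,t})_\#\gamma_d$ of
$\gamma_d$ under $x\mapsto X_{s,t}(x)$ has a density. For smooth compactly
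supported coefficients this map is a diffeomorphism, and the density is given
by its Jacobian \cite{Kunita}. Fang, Luo and Thalmaier \cite{FLT} treated
continuous time-independent coefficients, assuming pathwise uniqueness and
exponential integrability conditions. Luo \cite{Luo11} then allowed a merely
measurable drift when $\sigma$ is non-degenerate.

We need some notation to recall his theorem. We write $\|\cdot\|$ for the
Hilbert--Schmidt norm, $\sigma^{\cdot j}$ for the columns of $\sigma$, and
$\D_1^p(\gamma_d)$ for the space of functions which lie in $L^p(\gamma_d)$
together with their weak gradient. The Gaussian divergence of a vector field $v$
is $\delta(v)=\<x,v\>-\dv v$, whenever this distribution is a
$\gamma_d$-integrable function, and
$\delta(\sigma)=(\delta(\sigma^{\cdot j}))_{j\le m}$.

\begin{theorem}[{\cite[Theorem 1.1]{Luo11}}]\label{main}
Suppose that the following hold for every $T>0$:
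\begin{enumerate}
\item[\rm(i)] $\sigma$ is continuous in $(t,x)$, and
 $\sigma\sigma^*\ge c_1\Id$ everywhere for a constant $c_1>0$;
\item[\rm(ii)] each $\sigma_t$ belongs to $\cap_{p>1}\D_1^p(\gamma_d)$, and
 $\sup_{t\le T}\|\nabla\sigma_t\|_{L^{2(d+1)}(\gamma_d)}<\infty$;
\item[\rm(iii)] $b$ is measurable and each $b_t$ has a Gaussian divergence;
\item[\rm(iv)] $\|\sigma_t(x)\|\vee|b_t(x)|\le L_T(1+|x|)$ on
 $[0,T]\times\R^d$ for some $L_T>0$;
\item[\rm(v)] for some $\lambda_T>0$,
 $$\int_0^T\!\!\int_{\R^d}\exp\big[\lambda_T\big(\|\nabla\sigma_t\|^2
 +|\delta(\sigma_t)|^2+|\delta(b_t)|\big)\big]\,\d\gamma_d\,\d t<\infty.$$
\end{enumerate}
Then for all $0\le s<t$ we have $(X_{s,t})_\#\gamma_d=K_{s,t}\gamma_d$ almost
surely, and for every $T>0$,
\begin{equation}\label{LlogL}
 \sup_{0\le s<t\le T}\E\int_{\R^d}K_{s,t}|\log K_{s,t}|\,\d\gamma_d<\infty.
\end{equation}
\end{theorem}

The statement presupposes that \eqref{SDE} is well posed. Exactly as in
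\cite{Luo11}, we take this from Zhang \cite[Theorem 1.1]{Zhang05}: under (i),
(ii) and (iv), strong existence and pathwise uniqueness hold for every $(s,x)$.
Apart from this result, which defines the flow, we use only textbook facts.
We shall in fact prove a more general statement.

\begin{theorem}\label{general}
Fix $T>0$ and suppose that
\begin{enumerate}
\item[\rm(A1)] $\|\sigma_t(x)\|\vee|b_t(x)|\le L(1+|x|)$ on $[0,T]\times\R^d$;
\item[\rm(A2)] the spatial distributional derivatives $\nabla\sigma$ and $\dv b$
 are locally integrable on $[0,T]\times\R^d$, and for some $\lambda>0$,
 $$\Sigma:=\int_0^T\!\!\int_{\R^d}e^{\lambda\Phi_t}\,\d\gamma_d\,\d t<\infty,
 \quad\mbox{where }\Phi_t=\|\nabla\sigma_t\|^2+(\dv b_t)^-;$$
\item[\rm(A3)] for every $(s,x)\in[0,T]\times\R^d$, strong existence and pathwise
 uniqueness hold for \eqref{SDE} on $[s,T]$.
\end{enumerate}
Then for all $0\le s<t\le T$ we have $(X_{s,t})_\#\gamma_d=K_{s,t}\gamma_d$ almost
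surely, and \eqref{LlogL} holds with a bound depending only on
$d,T,L,\lambda$ and $\Sigma$.
\end{theorem}

The proof in \cite{Luo11}, following \cite{FLT}, begins with an $L^p$ estimate
of the density on short time intervals and iterates it along the flow to reach
$L\log L$. Two successive approximations follow. The first, for continuous
drifts, uses the stability theorem of Kaneko and Nakao \cite{KN}. The second,
for measurable drifts, requires a strong limit theorem built on Krylov's
estimate. The route through $L^p$ is taken again in \cite{Luo12}. For
$\sigma=\Id$, a Zvonkin transformation gives equivalence of the measures with
no condition on $\dv b$ \cite{Luo14}. That argument relies on parabolic
regularity and on moments of the derivative of the flow, and it does not cover
Theorem \ref{main}.

Our proof follows one quantity: the entropy of the \emph{joint} law of
$(X_{s,t},w)$, with a $\gamma_d$-distributed starting point, relative to the
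product of $\gamma_d$ and the Wiener measure. Its finiteness is precisely the
conclusion of the theorem, and it has three further properties.
\begin{itemize}
\item For smooth coefficients it satisfies a linear Gronwall inequality on the
 whole time interval. This replaces the $L^p$ estimate and its iteration.
\item A bound on it makes the solution unlikely to lie in a set of small
 measure. This replaces Krylov's estimate in the passage to the limit, so that
 one mollification suffices.
\item It is lower semicontinuous for convergence in law. Hence we need neither
 strong convergence of the solutions nor any convergence of the densities.
\end{itemize}

The separate ingredients are known. The mean relative entropy of a measure
carried by a smooth stochastic flow was studied by Baxendale \cite{Baxendale}.
Combining the entropy inequality with Gronwall's lemma is the idea of Yau's
method \cite{Yau}. The closest precedent for our estimate is the work of
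Da Prato, Flandoli and R\"ockner \cite{DFR}, who obtain $L\log L$ solutions of
deterministic continuity equations from one-sided exponential integrability of
the divergence. Using density bounds to pass to the limit in rough coefficients
is customary in the DiPerna--Lions theory, see e.g.\ \cite{Figalli}, and we
identify the limit through its brackets as Hofmanov\'a and Seidler \cite{HS}
do. What we add is the observation that, applied to the joint law, one entropy
bound carries the whole proof.

Section 2 contains the entropy estimate for smooth coefficients, and Section 3
shows that it survives a passage to the limit. In Section 4 we mollify the
coefficients and deduce both theorems.

\section{The case when the coefficients are smooth}

By a shift of time we take $s=0$, and we write $X_t$ for $X_{0,t}$. All constants
below are nondecreasing in $T$ and $\Sigma$, so the bounds are uniform in $s$.
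Let $\P$ be the Wiener measure on $\Omega=C([0,T],\R^m)$ and $\E$ its
expectation. On a space which also carries a random starting point, we write
$\bP$ and $\bE$.

For probability measures $\mu,\nu$ on a Polish space, put
$\Ent(\mu|\nu)=\int K\log K\,\d\nu$ if $\mu=K\nu$, and $\Ent(\mu|\nu)=\infty$
if $\mu\not\ll\nu$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE} reads
\begin{equation}\label{DV}
 \Ent(\mu|\nu)=\sup_f\Big\{\int f\,\d\mu-\log\int e^f\,\d\nu\Big\},
\end{equation}
where $f$ may range over either the bounded Borel or the bounded continuous
functions. In particular, $\Ent(\cdot|\nu)$ is lower semicontinuous for weak
convergence. For a random vector $Y$ in $\R^d$ and a Brownian motion $w$ on the
same probability space, define
$$H(Y,w)=\Ent\big(\Law(Y,w)\,\big|\,\gamma_d\otimes\P\big).$$
Taking in \eqref{DV} functions of the first variable only, we get
\begin{equation}\label{entropy-ineq}
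 \bE f(Y)\le H(Y,w)+\log\int_{\R^d}e^f\,\d\gamma_d
 \quad\mbox{for all bounded Borel }f:\R^d\to\R.
\end{equation}

We also recall the usual moment bounds, which follow from the inequalities of
Burkholder and Gronwall. Under (A1) there is $M=M(d,L,T)$ such that every
solution with $X_0\sim\gamma_d$ satisfies
\begin{equation}\label{moments}
 \bE|X_t|^4\le M^2,\qquad \bE|X_t-X_r|^4\le M^2|t-r|^2,\qquad r,t\in[0,T].
\end{equation}

\begin{theorem}\label{smooth}
Let $\sigma$ and $b$ be smooth with compact support, and let $L,\lambda,\Sigma$
be as in {\rm(A1)} and {\rm(A2)}. Regard $X_t(x)$ as a random variable on
$(\R^d\times\Omega,\gamma_d\otimes\P)$. Then
$$H(X_t,w)\le\Big(\frac M2+\frac\Sigma\lambda\Big)e^{T/\lambda},
\qquad 0\le t\le T.$$
\end{theorem}

\begin{proof}
By \cite[Section 4.6]{Kunita}, $X_t$ is a flow of diffeomorphisms, and
$J_t=\nabla X_t(x)$ solves
$$\d J_t=\sum_{j=1}^m\nabla\sigma_t^{\cdot j}(X_t)J_t\,\d w_t^j
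+\nabla b_t(X_t)J_t\,\d t,\qquad J_0=\Id.$$
The first and second derivatives of $\log\det$ at $J$ in the direction $AJ$ are
$\tr A$ and $-\tr(A^2)$. It\^o's formula therefore gives the classical identity
$$\log\det J_t=\sum_{j=1}^m\int_0^t\dv\sigma_u^{\cdot j}(X_u)\,\d w_u^j
-\int_0^t\Psi_u(X_u)\,\d u,$$
where
$$\Psi_u=\frac12\sum_{j=1}^m\tr\big[(\nabla\sigma_u^{\cdot j})^2\big]-\dv b_u
\le\Phi_u.$$
By a change of variables, $(X_t)_\#\gamma_d=K_t\gamma_d$ with
$$\log K_t(X_t(x))=\tfrac12\big(|X_t(x)|^2-|x|^2\big)-\log\det J_t.$$
As a function on $\R^d\times\Omega$, $K_t$ is the density of $\Law(X_t,w)$ with
respect to $\gamma_d\otimes\P$. The stochastic integrals above have bounded
integrands, hence mean zero, and so
$$h(t):=H(X_t,w)=\bE\log K_t(X_t)
=\tfrac12\big(\bE|X_t|^2-d\big)+\int_0^t\bE\,\Psi_u(X_u)\,\d u.$$
In particular $h$ is finite and continuous. By \eqref{entropy-ineq} with
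$f=\lambda\Phi_u$, and since $\log a\le a$,
$$\lambda\,\bE\,\Psi_u(X_u)\le\lambda\,\bE\,\Phi_u(X_u)
\le h(u)+\int_{\R^d}e^{\lambda\Phi_u}\,\d\gamma_d.$$
Thus $h(t)\le M/2+\Sigma/\lambda+\lambda^{-1}\int_0^th(u)\,\d u$, and Gronwall's
lemma completes the proof.
\end{proof}

\section{Limit theorem}

Under an entropy bound, almost everywhere convergence of the coefficients is
enough to pass to the limit. The reason is the following consequence of
Egorov's theorem.

\begin{lemma}\label{egorov}
Suppose that $Y_n\to Y$ almost surely in $\R^d$, that $H(Y_n,w^n)\le\Lambda$ for
all $n$, and that $H(Y,w)\le\Lambda$, where $\Lambda<\infty$. If continuous
functions $f_n$ converge $\gamma_d$-a.e.\ to a Borel function $f$, then
$f_n(Y_n)\to f(Y)$ in probability.
\end{lemma}

\begin{proof}
Given $\ee\in(0,1)$, choose a Borel set $A$ with $\gamma_d(A)\le\ee$ such that
$f_n\to f$ uniformly on $A^c$. The restriction of $f$ to $A^c$ is then
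continuous, so
$$|f_n(Y_n)-f(Y)|\,\mathbf 1_{\{Y_n\notin A,\ Y\notin A\}}\to0
\quad\mbox{almost surely}.$$
Applying \eqref{entropy-ineq} to the function $\log(1/\ee)\mathbf 1_A$, we find
$$\bP(Y_n\in A)\vee\bP(Y\in A)\le\frac{\Lambda+\log2}{\log(1/\ee)}.$$
The right hand side is independent of $n$ and tends to $0$ with $\ee$.
\end{proof}

\begin{theorem}\label{limit}
Let $(\sigma^n,b^n)$ and $(\sigma,b)$ satisfy {\rm(A1)} with a common constant.
Assume that $\sigma^n,b^n$ are continuous and converge to $\sigma,b$ almost
everywhere on $[0,T]\times\R^d$. Let $(X^n,w^n)$ be a weak solution for the
coefficients $(\sigma^n,b^n)$ with $X^n_0\sim\gamma_d$, and suppose that
$$H(X^n_t,w^n)\le\Lambda<\infty\quad\mbox{for all }n\ge1,\ t\in[0,T].$$
Then \eqref{SDE} has a weak solution $(X,w)$ with $X_0\sim\gamma_d$ and
$H(X_t,w)\le\Lambda$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
By \eqref{moments} and Kolmogorov's criterion, the laws of $(X^n,w^n)$ are tight
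on $C([0,T],\R^{d+m})$. After passing to a subsequence and applying Skorohod's
representation theorem, we may assume that $(X^n,w^n)\to(X,w)$ uniformly,
almost surely. Then $X_0\sim\gamma_d$, and $H(X_t,w)\le\Lambda$ for every $t$ by
lower semicontinuity. We have to check that $(X,w)$ solves the equation.

Set
$$N^n_t=\begin{pmatrix}X^n_t-X^n_0-\int_0^tb^n_u(X^n_u)\,\d u\\[1mm] w^n_t\end{pmatrix},
\qquad
Q^n_t=\int_0^t\begin{pmatrix}\sigma^n_u(\sigma^n_u)^*&\sigma^n_u\\
(\sigma^n_u)^*&\Id\end{pmatrix}(X^n_u)\,\d u,$$
and define $N,Q$ in the same way from $X,w,\sigma,b$. Every entry $Z^n$ of $N^n$
or of $N^n(N^n)^*-Q^n$ is a martingale, that is,
\begin{equation}\label{martingale}
 \bE\big[(Z^n_t-Z^n_r)\,G\big((X^n,w^n)|_{[0,r]}\big)\big]=0
\end{equation}
for $r<t$ and all bounded continuous $G$. This identity involves only the law
of $(X^n,w^n)$, so the change of probability space does not affect it.

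For almost every $u$, the functions $\sigma^n_u,b^n_u$ converge $\gamma_d$-a.e.\ to
$\sigma_u,b_u$. For such $u$, Lemma \ref{egorov} yields
$$\sigma^n_u(X^n_u)\to\sigma_u(X_u),\qquad b^n_u(X^n_u)\to b_u(X_u)
\qquad\mbox{in probability}.$$
By (A1) and \eqref{moments}, both sequences are bounded in $L^4(\d u\otimes\bP)$,
so they converge in $L^2(\d u\otimes\bP)$. Likewise $(X^n_t,w^n_t)\to(X_t,w_t)$ in
$L^2(\bP)$. Hence, for each $t$, we have $N^n_t\to N_t$ in $L^2(\bP)$ and
$Q^n_t\to Q_t$ in $L^1(\bP)$, and we may let $n\to\infty$ in \eqref{martingale}.

It follows that $N$ is a continuous square integrable martingale with bracket
$Q$, in the filtration generated by $(X,w)$. By L\'evy's theorem, $w$ is a
Brownian motion in this filtration; in particular it is independent of $X_0$.
Put $V_t=X_t-X_0-\int_0^tb_u(X_u)\,\d u$ and $I_t=\int_0^t\sigma_u(X_u)\,\d w_u$.
The blocks of $Q$ give
$$\bE|V_t|^2=\bE\<V_t,I_t\>=\bE|I_t|^2=\bE\int_0^t\|\sigma_u(X_u)\|^2\,\d u,$$
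where $\<\cdot,\cdot\>$ is the Euclidean inner product. Therefore
$\bE|V_t-I_t|^2=0$ for all $t$, which is \eqref{SDE}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove Theorem \ref{general} first, and then check its assumptions.

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: mollification.}
Extend $\sigma$, $b$ and $\Phi$ by zero for $t\notin[0,T]$. Let $\rho$ be a smooth
probability density supported in the unit ball of $\R^{1+d}$, and put
$\rho_n=n^{d+1}\rho(n\,\cdot)$. Choose smooth $\varphi_n:\R^d\to[0,1]$, equal to $1$
for $|x|\le n$ and to $0$ for $|x|\ge2n$, with $|\nabla\varphi_n|\le2/n$. Define
$$\sigma^n=\varphi_n\,(\rho_n*\sigma),\qquad b^n=\varphi_n\,(\rho_n*b).$$
These functions are smooth with compact support, and converge almost everywhere
to $\sigma,b$. The convolutions are bounded by $L(2+|x|)$, so (A1) holds with
the constant $2L$.

Let $\Phi^n=\|\nabla\sigma^n\|^2+(\dv b^n)^-$, which vanishes for $|x|>2n$. Since
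$L(2+|x|)|\nabla\varphi_n(x)|\le8L$, the product rule and Jensen's inequality give
$$\|\nabla\sigma^n\|^2\le128L^2+2\rho_n*\|\nabla\sigma\|^2,\qquad
(\dv b^n)^-\le8L+\rho_n*(\dv b)^-.$$
Thus $\Phi^n/2\le c+\rho_n*\Phi$ with $c=64L^2+4L$. The density $g$ of $\gamma_d$
satisfies $g(x)\le e^3g(x-y)$ when $|x|\le2n$ and $|y|\le1/n$. Using Jensen's
inequality again, we obtain for $|x|\le2n$
$$g\,e^{\lambda\Phi^n/2}\le e^{\lambda c}\,g\,\big(\rho_n*e^{\lambda\Phi}\big)
\le e^{\lambda c+3}\,\rho_n*\big(g\,e^{\lambda\Phi}\big).$$
The integral of $g\,e^{\lambda\Phi}$ over $[-1,T+1]\times\R^d$ is $\Sigma+2$, whence
$$\int_0^T\!\!\int_{\R^d}e^{\lambda\Phi^n_t/2}\,\d\gamma_d\,\d t
\le T+e^{\lambda c+3}(\Sigma+2).$$
By Theorem \ref{smooth}, applied with $2L$ and $\lambda/2$, the corresponding
solutions satisfy $H(X^n_t,w)\le\Lambda$ for a constant
$\Lambda=\Lambda(d,T,L,\lambda,\Sigma)$. Theorem \ref{limit} now provides a weak
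solution $(\tilde X,\tilde w)$ of \eqref{SDE} such that
\begin{equation}\label{weak-bound}
 \tilde X_0\sim\gamma_d,\qquad H(\tilde X_t,\tilde w)\le\Lambda
 \quad\mbox{for all }t\in[0,T].
\end{equation}

\emph{Step 2: return to the flow.}
We use the Yamada--Watanabe theorem in the form of
\cite[Theorem 21.14]{Kallenberg}. Under (A3), it gives a Borel map
$F:\R^d\times\Omega\to C([0,T],\R^d)$ such that every weak solution $(Y,w)$, with
any initial law, satisfies $Y=F(Y_0,w)$ almost surely. In particular
$X_t(x)=F_t(x,w)$ is a jointly measurable version of the flow. By Fubini's
theorem, all such versions give almost surely the same measure
$(X_t)_\#\gamma_d$.

Since $(\tilde X_0,\tilde w)$ has the law $\gamma_d\otimes\P$, the law of
$(\tilde X_t,\tilde w)$ is that of $(X_t(x),w)$ under $\gamma_d\otimes\P$. By
\eqref{weak-bound}, it has a density $K_t(y,w)$ with respect to
$\gamma_d\otimes\P$, and $\E\int K_t\log K_t\,\d\gamma_d\le\Lambda$. Consequently,
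for all Borel sets $A\subset\R^d$ and $\Gamma\subset\Omega$,
$$\int_\Gamma\big[(X_t)_\#\gamma_d\big](A)\,\d\P
=\int_\Gamma\int_AK_t\,\d\gamma_d\,\d\P.$$
As $\Gamma$ is arbitrary, $[(X_t)_\#\gamma_d](A)=\int_AK_t\,\d\gamma_d$ almost
surely. Letting $A$ run through a countable algebra which generates the Borel
sets, we conclude that $(X_t)_\#\gamma_d=K_t\gamma_d$ almost surely. Finally,
$a|\log a|\le a\log a+2/e$ for $a\ge0$, so
\[
\E\int_{\R^d}K_t|\log K_t|\,\d\gamma_d\le\Lambda+2/e.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>0$. Condition (A1) is (iv), and (A3) is the well-posedness recalled after
the statement of the theorem. By (ii)--(v), the functions $\nabla\sigma$ and
$\dv b=\<x,b\>-\delta(b)$ are locally integrable on $[0,T]\times\R^d$, and
$$\Phi_t\le\|\nabla\sigma_t\|^2+|\delta(b_t)|+L_T(1+2|x|^2).$$
Take $\lambda=\min\{\lambda_T/2,\,1/(16L_T)\}$. From
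$e^{\alpha+\beta}\le e^{2\alpha}+e^{2\beta}$ we get
$$e^{\lambda\Phi_t}\le e^{\lambda_T(\|\nabla\sigma_t\|^2+|\delta(b_t)|)}
+e^{1/8+|x|^2/4},$$
which is integrable for $\d t\otimes\gamma_d$ on $[0,T]\times\R^d$ by (v).
Hence (A2) holds, and Theorem \ref{general} applies.
\end{proof}

\begin{remark}
The term $|\delta(\sigma_t)|^2$ in (v) was never used, and omitting it enlarges
the class of equations. For instance, $\sigma(x)=(1+|x|^2)^{1/2}\,\Id$ and $b=0$
satisfy (A1)--(A3), whereas (v) fails because
$|\delta(\sigma)|^2=|x|^6/(1+|x|^2)$. Since Theorem \ref{general} requires no
non-degeneracy, it also gives the absolute continuity and the $L\log L$ property
for continuous coefficients obtained in \cite[Theorem 1.1]{FLT} and
\cite[Theorem 2.4]{Luo11}.
\end{remark}

\end{document}
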